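\documentclass[12pt,journal]{IEEEtran}
\onecolumn
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{cite}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{example}{Example}[section]
\newtheorem{construction}{Construction}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{conjecture}{Conjecture}[section]

\newcommand{\one}{\mathbf 1}

\begin{document}

\title{On exact supersaturation for eventown}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a family $\mathcal A$ of even-sized subsets of an $n$ element set, $op(\mathcal A)$ counts the pairs of members whose intersection has odd size. We determine the minimum of $op(\mathcal A)$ for every $n$ and every value of $|\mathcal A|$. In particular, $|\mathcal A|\ge 2^{\lfloor n/2\rfloor}+s$ forces $op(\mathcal A)\ge s\cdot 2^{\lfloor n/2\rfloor-1}$ for all positive integers $n$ and $s$. This proves O'Neill's conjecture on eventown, which was known for $s\le 2^{\lfloor n/2\rfloor}/26$. We also describe all families attaining this bound, and prove a sharp stability version of the eventown theorem. The main tool is a rounding theorem for integer-valued functions on a binary vector space whose normalized Fourier transform is nearly integer-valued.
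\end{abstract}

\section{Introduction}

Many theorems of extremal set theory bound the size of a family that avoids a certain kind of pair. The corresponding \emph{supersaturation problem} asks how many such pairs must appear in a larger family. It has been studied, for instance, for disjoint pairs~\cite{BL} and for comparable pairs~\cite{DGS}. This paper concerns pairs whose intersection has odd size.

Write $[n]=\{1,\ldots,n\}$, let $\mathcal E_n$ be the collection of all even-sized subsets of $[n]$, and put
$$N:=2^{\lfloor n/2\rfloor}$$
throughout. The \emph{odd pair number} $op(\mathcal A)$ of a family $\mathcal A\subseteq\mathcal E_n$ is the number of unordered pairs $\{A,B\}\subseteq \mathcal A$ with $|A\cap B|$ odd, and $\mathcal A$ is an \emph{eventown family} if $op(\mathcal A)=0$. By a theorem of Berlekamp~\cite{Ber} and Graver~\cite{Gra}, the largest eventown families have exactly $N$ members. We call these \emph{extremal}.

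A new even-sized set added to an extremal eventown family creates $N/2$ odd pairs. O'Neill~\cite{ON} conjectured that, over a long range, no family does better than $N/2$ odd pairs per additional set.

\begin{conjecture}[\cite{ON}]\label{conj}
If $1\le s\le N-2^{\lfloor n/4\rfloor}$ and $\mathcal A\subseteq\mathcal E_n$ has at least $N+s$ members, then $op(\mathcal A)\ge sN/2$.
\end{conjecture}

O'Neill settled the cases $s=1,2$. Antipov and Cherkashin~\cite{AC} obtained half of the conjectured bound for even $n$ by a spectral method. Wei, Zhao, Zhang and Ge~\cite{WZZG} extended this to all $n$ by Fourier analysis, and gave the first exact result for unbounded $s$.

\begin{theorem}[\cite{WZZG}]\label{thm_WZZG}
Conjecture~\ref{conj} holds when $n$ is sufficiently large and $s\le 2^{\lfloor n/8\rfloor}/n$.
\end{theorem}

The best range known to us is due to Han, Zhang and Zhao~\cite{HZZ}, who combined Fourier analysis with a switching argument.

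\begin{theorem}[\cite{HZZ}]\label{thm_HZZ}
Conjecture~\ref{conj} holds when $s\le N/26$.
\end{theorem}

In the other direction, Niu, Hang and Cao~\cite{NHC} constructed families with $N+s$ members and exactly $sN/2$ odd pairs for every $s\le N-2$.

Our main result solves the supersaturation problem of eventown for families of every size. Let $M(m,n)$ be the minimum of $op(\mathcal A)$ over all $\mathcal A\subseteq \mathcal E_n$ with $|\mathcal A|=m$. Set $\rho=1$ if $n$ is odd and $\rho=2$ if $n$ is even. There are no odd pairs when $n\le 2$ or $m<\rho$, so we leave these cases out.

\begin{theorem}\label{thm_main}
Let $n\ge3$ and $\rho\le m\le 2^{n-1}$. Write $m=\rho+j(N-\rho)+t$ with integers $j\ge0$ and $0\le t<N-\rho$. Then
\begin{equation}\label{eq_main}
M(m,n)=\frac N2\left(\binom j2(N-\rho)+jt\right).
\end{equation}
\end{theorem}

Conjecture~\ref{conj} follows, with no upper bound on $s$.

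\begin{corollary}\label{cor_conj}
For all positive integers $n$ and $s$, every $\mathcal A\subseteq\mathcal E_n$ with $|\mathcal A|\ge N+s$ satisfies $op(\mathcal A)\ge sN/2$. For $n\ge3$, the bound is attained if and only if $s\le N-\rho$.
\end{corollary}

O'Neill~\cite{ON} also asked for the minimum $f_n(\epsilon)$ of $op(\mathcal A)/\binom{|\mathcal A|}2$ over families $\mathcal A\subseteq\mathcal E_n$ with at least $2^{(1-\epsilon)n}$ members. It was shown in~\cite{WZZG} that $f_n(\epsilon)\to1/2$ for fixed $\epsilon\in(0,1/2)$. Theorem~\ref{thm_main} gives the exact value.

\begin{corollary}\label{cor_density}
Let $\epsilon\in(0,1/2)$, $n\ge1/\epsilon$ and $m=\lceil2^{(1-\epsilon)n}\rceil$. Then $f_n(\epsilon)=M(m,n)/\binom m2$.
\end{corollary}

Our next result lists all the families for which the conjectured bound is tight.

\begin{theorem}\label{thm_extremal}
Let $n\ge3$ and $1\le s\le N-\rho$, and let $\mathcal A\subseteq\mathcal E_n$ have $N+s$ members. Then $op(\mathcal A)=sN/2$ if and only if
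$$\mathcal A=(U_1\cup U_2)\setminus T,$$
where $U_1,U_2\subseteq\mathcal E_n$ are families of size $N$ closed under symmetric difference, $T\subseteq (U_1\cup U_2)\setminus(U_1\cap U_2)$ is an eventown family, and one of the following holds:
\begin{itemize}
\item[(1)] $U_1$ and $U_2$ are both eventown families;
\item[(2)] $|A\cap B|$ is even for all $A\in U_1$ and $B\in U_2$.
\end{itemize}
\end{theorem}

Finally we consider stability. Han, Zhang and Zhao~\cite{HZZ} proved that a family with $|\mathcal A|=N$ and $op(\mathcal A)<N/2$ becomes an eventown family after at most $6\sqrt{op(\mathcal A)}$ members are deleted. They noted that a full stability theorem would need a much wider range of $op(\mathcal A)$. We obtain the following.

\begin{theorem}\label{thm_stability}
Let $n\ge3$, and let $\mathcal A\subseteq\mathcal E_n$ satisfy $|\mathcal A|=N$ and $op(\mathcal A)<N^2/16$. Then there is an extremal eventown family $L\subseteq\mathcal E_n$ such that $d=|\mathcal A\setminus L|$ satisfies
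$$d<N/4\quad\text{and}\quad op(\mathcal A)\ge d\,(N/2-d).$$
In particular, $d\le 4\,op(\mathcal A)/N$.
\end{theorem}

Both the threshold $N^2/16$ and the bound $d(N/2-d)$ are best possible; see Remark~\ref{rem_stability}.

Our starting point is the Fourier bound of~\cite{AC,WZZG}, which says that the squared distance between the indicator function of $\mathcal A$ and its normalized Fourier transform is nonnegative. We recover the missing term by using the fact that the indicator function takes integer values. The key step is Theorem~\ref{thm_round}. Its proof passes to a locally minimal counterexample, as in the decoding of expander codes~\cite{SS}. It then splits the problem along a hyperplane, as in the recursive decoding of Barnes--Wall lattices~\cite{MN}, and compares the outcomes for all hyperplanes, in the spirit of~\cite{BKSSZ}. No result of these three papers is needed.

Section~\ref{sec_prelim} sets up the linear algebra and the Fourier analysis. Section~\ref{sec_round} proves the rounding theorem. Theorem~\ref{thm_main} and its corollaries are proved in Section~\ref{sec_super}, and Theorems~\ref{thm_extremal} and~\ref{thm_stability} in Section~\ref{sec_structure}. Section~\ref{sec_conc} lists some remaining questions.

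\section{Preliminary}\label{sec_prelim}

For a real function $f$ on a finite set, we write $\sum f=\sum_xf(x)$, $\|f\|_1=\sum_x|f(x)|$ and $\|f\|_2^2=\sum_xf(x)^2$. The indicator function of a set $S$ is $\one_S$, and $\delta_x=\one_{\{x\}}$. If $f$ is integer-valued, then $\|f\|_2^2\ge\|f\|_1$, with equality exactly when all its values lie in $\{0,\pm1\}$.

\subsection{The symplectic space}

From now on $n\ge3$. We identify sets with their characteristic vectors over $\mathbb F_2$, so that addition is symmetric difference. To treat both parities of $n$ together, we work in
$$V:=\mathcal E_{2\lfloor n/2\rfloor+1}\supseteq\mathcal E_n,\qquad |V|=N^2.$$
The form $(x,y)=|x\cap y|\bmod 2$ is alternating on $V$. It is nondegenerate on $V$ because the ground set has odd size. For $S\subseteq V$, let $S^\perp$ be the subspace of vectors of $V$ orthogonal to all of $S$. A subset $T\subseteq V$ is an eventown family exactly when $T\subseteq T^\perp$.

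A \emph{generator} is a subspace $L$ with $L=L^\perp$, or equivalently an eventown family of size $N$ in $V$. Every eventown family in $V$ lies in a generator: its span is totally isotropic, and a totally isotropic subspace $U\neq U^\perp$ can be enlarged by any vector of $U^\perp\setminus U$. If $L$ is a generator and $x\notin L$, then $(x,y)=1$ for exactly $N/2$ vectors $y\in L$.

Let $R=\{\emptyset\}$ for odd $n$, and $R=\{\emptyset,[n]\}$ for even $n$. Then $|R|=\rho$ and $R\subseteq\mathcal E_n=R^\perp$.

\subsection{Fourier analysis}

Let $X$ and $Y$ be finite vector spaces over $\mathbb F_2$ with a nondegenerate bilinear pairing $(\cdot,\cdot):X\times Y\to\mathbb F_2$. For $f:X\to\mathbb R$ and $g:Y\to\mathbb R$, define
$$\hat f(y)=\sum_{x\in X}f(x)(-1)^{(x,y)},\qquad \hat g(x)=\sum_{y\in Y}g(y)(-1)^{(x,y)}.$$
Transforming twice multiplies a function by $|X|$. We have Plancherel's formula $\|\hat f\|_2^2=|X|\,\|f\|_2^2$, and the pointwise bound $|\hat f|\le\|f\|_1$.

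For $X=Y=V$, put $Ff=\hat f/N$. The operator $F$ is symmetric and orthogonal, and $F\one_U=\frac{|U|}N\one_{U^\perp}$ for every subspace $U$. We call $f$ \emph{self-dual} if $Ff=f$. For example, the indicator function of a generator is self-dual. Define
\begin{equation}\label{eq_Qdef}
Q(f):=\frac N2\|f-Ff\|_2^2=N\|f\|_2^2-\sum_{x,y\in V}f(x)f(y)(-1)^{(x,y)}.
\end{equation}
Since $(x,x)=0$ for all $x\in V$, this can be written as
\begin{equation}\label{eq_Qop}
Q(f)=N\|f\|_2^2-\Big(\sum f\Big)^2+4\sum_{\{x,y\}:\,(x,y)=1}f(x)f(y).
\end{equation}
In particular, if $|\mathcal A|=N+s$, then
\begin{equation}\label{eq_QA}
Q(\one_{\mathcal A})=4\,op(\mathcal A)-s(N+s)=s(N-s)+4\Big(op(\mathcal A)-\frac{sN}2\Big).
\end{equation}
Thus $Q\ge0$ gives the bound $op(\mathcal A)\ge s(N+s)/4$ of~\cite{WZZG}, while Conjecture~\ref{conj} asks for $Q(\one_{\mathcal A})\ge s(N-s)$.

\section{A rounding theorem for the Fourier transform}\label{sec_round}

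The quantity $Q$ does not lend itself to induction on the dimension. We therefore consider two independent functions and two independent scaling factors.

Let $X$ and $Y$ be paired as above, and let $p$ and $q$ be positive integers with $pq=|X|=|Y|$. Both are powers of $2$. In this section a \emph{pair} $(f,g)$ consists of functions $f:X\to\mathbb Z$ and $g:Y\to\mathbb Z$. Its \emph{residuals} are
$$u=f-\hat g/q\quad\text{on }X,\qquad v=g-\hat f/p\quad\text{on }Y.$$
They depend linearly on the pair, and $\hat v=-qu$. By Plancherel's formula, we may define the \emph{defect} of the pair by any of the following expressions:
\begin{equation}\label{eq_D}
D(f,g):=\frac{\|u\|_2^2}p=\frac{\|v\|_2^2}q=\frac{\|f\|_2^2}p+\frac{\|g\|_2^2}q-\frac2{pq}\sum_{x\in X,\,y\in Y}f(x)g(y)(-1)^{(x,y)}.
\end{equation}
The setting is symmetric under exchanging $(X,f,p)$ with $(Y,g,q)$.

A pair is \emph{exact} if its defect is zero, that is, if $u=0$ and $v=0$. Adding an exact pair changes neither the residuals nor the defect. A pair is \emph{light} if $\|f\|_1<p/2$ and $\|g\|_1<q/2$.

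\begin{theorem}\label{thm_round}
Every pair with defect less than $1/2$ is the sum of an exact pair and a light pair.
\end{theorem}

We first note that, below defect $1/2$, each of the two conditions for being light implies the other.

\begin{lemma}\label{lem_barrier}
If $D(f,g)<1/2$, then $\|f\|_1<p/2$ if and only if $\|g\|_1<q/2$.
\end{lemma}
\begin{proof}
Put $\alpha=\|f\|_1/p$ and $\beta=\|g\|_1/q$. As $f$ and $g$ are integer-valued, the last expression in~\eqref{eq_D} gives
$$D(f,g)\ge\alpha+\beta-2\alpha\beta=\frac12-2\Big(\frac12-\alpha\Big)\Big(\frac12-\beta\Big).$$
Hence $(\frac12-\alpha)(\frac12-\beta)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_round}]
We use induction on $|X|$, for all choices of $p$ and $q$ at once. If $|X|=1$, then $p=q=1$ and the defect is an integer, so a pair with defect less than $1/2$ is exact. Let $|X|\ge2$. By symmetry we may assume that $p\ge2$.

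Suppose that the statement fails for $X,Y,p,q$. By~\eqref{eq_D}, all defects are nonnegative multiples of $1/(pq)$, so there is a counterexample $(f,g)$ of minimum defect $D$. Let $u$ and $v$ be its residuals. Then $0<D<1/2$.

\begin{claim}\label{claim_local}
We have $|u|\le1/2$ on $X$ and $|v|\le1/2$ on $Y$.
\end{claim}
\begin{proof}
Suppose that $|u(x)|>1/2$, and let $\varepsilon\in\{\pm1\}$ be the sign of $u(x)$. The pair $(f-\varepsilon\delta_x,g)$ has first residual $u-\varepsilon\delta_x$, so its defect is less than $D$. By minimality, it is the sum of an exact pair and a light pair $(f',g')$. Then $(f,g)$ is the sum of the same exact pair and $(f'+\varepsilon\delta_x,g')$. The latter pair has defect $D<1/2$ and $\|g'\|_1<q/2$, so it is light by Lemma~\ref{lem_barrier}. This contradicts the choice of $(f,g)$. The argument for $v$ is the same.
\end{proof}

\begin{claim}\label{claim_sign}
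For every $z\in Y$ there is a sign $\sigma(z)\in\{\pm1\}$ such that
\begin{equation}\label{eq_sign}
v(y+z)-\sigma(z)v(y)\in\mathbb Z\quad\text{for all }y\in Y.
\end{equation}
\end{claim}
\begin{proof}
For $z=0$ take $\sigma(0)=1$. Let $z\ne0$, choose $a\in X$ with $(a,z)=1$, and put
$$X_0=\{x\in X:(x,z)=0\},\qquad Y_0=\{y\in Y:(a,y)=0\}.$$
Then $X=X_0\oplus\langle a\rangle$ and $Y=Y_0\oplus\langle z\rangle$, and the pairing is nondegenerate on $X_0\times Y_0$. For $i\in\{0,1\}$, define a pair $(f_i,g_i)$ on $X_0$ and $Y_0$, with parameters $p/2$ and $q$, by
$$f_i(x)=f(x+ia),\qquad g_i(y)=g(y)+(-1)^ig(y+z).$$
For $x\in X_0$ and $y\in Y_0$, the definition of the transform gives
$$\hat g_i(x)=\hat g(x+ia),\qquad 2\hat f_i(y)=\hat f(y)+(-1)^i\hat f(y+z).$$
So the residuals of $(f_i,g_i)$ are
$$u_i(x)=u(x+ia),\qquad v_i(y)=v(y)+(-1)^iv(y+z).$$
The defects of these two pairs add up to
$$\frac{\|u_0\|_2^2+\|u_1\|_2^2}{p/2}=2D<1.$$
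Fix $i$ such that $(f_i,g_i)$ has defect less than $1/2$. By the induction hypothesis, there is a light pair $(f',g')$ on $X_0$ and $Y_0$ with the same residuals:
$$u_i=f'-\widehat{g'}/q,\qquad v_i=g'-\widehat{f'}/(p/2).$$
By Claim~\ref{claim_local}, $|f'|\le|u_i|+\|g'\|_1/q<1$ everywhere. Hence $f'=0$, and so $v_i=g'$ is integer-valued. This proves~\eqref{eq_sign} for $y\in Y_0$, with $\sigma(z)=-(-1)^i$. Replacing $y$ by $y+z$ only multiplies the expression in~\eqref{eq_sign} by $-\sigma(z)$, so~\eqref{eq_sign} holds on all of $Y$.
\end{proof}

Take $y=0$ in~\eqref{eq_sign}. Since $|v|\le1/2$, we get $|v(z)|=|v(0)|$ for every $z\in Y$. Therefore $D=p\,v(0)^2$. As $0<D<1/2$ and $p\ge2$, it follows that $0<|v(0)|<1/2$. The integer in~\eqref{eq_sign} then has absolute value less than $1$, and so
$$v(y+z)=\sigma(z)v(y)\quad\text{for all }y,z\in Y.$$
Thus $v=v(0)\sigma$ and $\sigma(y+z)=\sigma(y)\sigma(z)$. In other words $\sigma$ is a character of $Y$, say $\sigma(y)=(-1)^{(x_0,y)}$ with $x_0\in X$. Now
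$$u(x_0)=-\hat v(x_0)/q=-p\,v(0)=\hat f(0)-p\,g(0)$$
is a nonzero integer, which contradicts Claim~\ref{claim_local}.
\end{proof}

\begin{remark}
The constant $1/2$ cannot be increased. If $p\ge2$ and $|S|=p/2$, then the pair $(\one_S,0)$ has defect $1/2$ and $v(0)=-1/2$. The second residual of a light pair never takes a value in $\frac12+\mathbb Z$.
\end{remark}

\section{Supersaturation problem of eventown}\label{sec_super}

\subsection{A sharp lower bound for $Q$}

We return to the space $V$ and specialize Theorem~\ref{thm_round}.

\begin{lemma}\label{lem_round}
Let $f:V\to\mathbb Z$ satisfy $Q(f)<N^2/4$. Then there is $h:V\to\mathbb Z$ with $\|h\|_1<N/2$ such that $f-h$ is self-dual.
\end{lemma}
\begin{proof}
Take $X=Y=V$ and $p=q=N$. Both residuals of the pair $(f,f)$ equal $f-Ff$, and its defect is $2Q(f)/N^2<1/2$. Theorem~\ref{thm_round} gives a light pair $(h,h')$ with
$$f-Ff=h-Fh'=h'-Fh.$$
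Since $|Fh|<1/2$ and $|Fh'|<1/2$ everywhere, we have $|h-h'|<1$, and so $h=h'$. Hence $F(f-h)=f-h$.
\end{proof}

Suppose that $f$ and $h$ are integer-valued, that $f-h$ is self-dual, and that $r=\|h\|_1$. Then $\sum(f-h)=N(f-h)(0)$. Together with~\eqref{eq_Qdef}, this gives
\begin{equation}\label{eq_h}
\sum f\equiv\sum h\pmod N\qquad\text{and}\qquad Q(f)=Q(h)\ge N\|h\|_2^2-r^2\ge r(N-r).
\end{equation}

\begin{theorem}\label{thm_Q}
Let $f:V\to\mathbb Z$ satisfy $\sum f\equiv t\pmod N$, where $0\le t<N$. Then
$$Q(f)\ge t(N-t).$$
Equality holds if and only if $f+\one_T$ is self-dual for some eventown family $T\subseteq V$ with $|T|=N-t$.
\end{theorem}
\begin{proof}
If such a family $T$ exists, then $Q(f)=Q(\one_T)=N|T|-|T|^2=t(N-t)$. It remains to assume that $Q(f)\le t(N-t)$ and to find $T$.

We first find $h:V\to\mathbb Z$ with $\|h\|_1\le N/2$ such that $f-h$ is self-dual. If $Q(f)<N^2/4$, this is Lemma~\ref{lem_round}. Otherwise $Q(f)=N^2/4$ and $t=N/2$. In that case $\theta=f(0)-Ff(0)$ lies in $\frac12+\mathbb Z$. Let $\varepsilon$ be the sign of $\theta$. By~\eqref{eq_Qdef},
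$$Q(f-\varepsilon\delta_0)=Q(f)-2N|\theta|+N-1<N^2/4.$$
Applying Lemma~\ref{lem_round} to $f-\varepsilon\delta_0$ gives a function $h'$ with $\|h'\|_1\le N/2-1$, and we take $h=h'+\varepsilon\delta_0$.

Put $r=\|h\|_1$. The congruence in~\eqref{eq_h} gives
$$\min\{t,N-t\}\le\Big|\sum h\Big|\le r\le N/2.$$
The function $x(N-x)$ is strictly increasing on $[0,N/2]$, so
$$t(N-t)\ge Q(f)=Q(h)\ge r(N-r)\ge t(N-t),$$
and equality holds throughout. In particular $|\sum h|=r$, so $h$ does not take both signs. Equality in~\eqref{eq_h} shows that $\|h\|_2^2=r$, and that $(x,y)=0$ for all $x,y$ in the support of $h$. Thus $h=\pm\one_S$ for an eventown family $S$ with $|S|\le N/2$.

If $h=-\one_S$ and $S\ne\emptyset$, then $|S|=N-t$, and we take $T=S$. Otherwise $h=\one_S$ and $|S|=t$. Choose a generator $L\supseteq S$ and take $T=L\setminus S$. Then $f+\one_T=(f-h)+\one_L$ is self-dual.
\end{proof}

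By~\eqref{eq_QA}, Theorem~\ref{thm_Q} for $f=\one_{\mathcal A}$ already proves Conjecture~\ref{conj}. For larger families, we apply it after changing the weight on $R$.

\subsection{Proof of Theorem~\ref{thm_main}}

Denote the right-hand side of~\eqref{eq_main} by $M$. We start with the lower bound.

\begin{lemma}\label{lem_lower}
Every $\mathcal A\subseteq\mathcal E_n$ with $|\mathcal A|=m$ satisfies $op(\mathcal A)\ge M$.
\end{lemma}
\begin{proof}
The members of $R$ lie in no odd pair of $\mathcal E_n$. So replacing a member of $\mathcal A\setminus R$ by a missing member of $R$ does not increase $op(\mathcal A)$, and as $m\ge\rho$ we may assume that $R\subseteq\mathcal A$. Let
$$f=\one_{\mathcal A\setminus R}+j\one_R.$$
Then $\sum f=jN+t$ and $\|f\|_2^2=j(N-\rho)+t+j^2\rho$, and the last sum in~\eqref{eq_Qop} equals $op(\mathcal A)$. Hence
\begin{equation}\label{eq_identity}
\begin{aligned}
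Q(f)&=N\big(j(N-\rho)+t+j^2\rho\big)-(jN+t)^2+4\,op(\mathcal A)\\
&=t(N-t)-j(j-1)N(N-\rho)-2jNt+4\,op(\mathcal A)\\
&=t(N-t)+4\big(op(\mathcal A)-M\big).
\end{aligned}
\end{equation}
Theorem~\ref{thm_Q} completes the proof.
\end{proof}

The matching families come from the classical spread of a symplectic space (see~\cite{Dye}). For $j=1$ they are unions of an extremal eventown family with part of another, as in~\cite{ON,NHC}.

\begin{construction}\label{cons_spread}
The form induced on $\mathcal E_n/R$ is alternating and nondegenerate, and $|\mathcal E_n/R|=(N/\rho)^2$. Let $K$ be the field with $N/\rho$ elements, and let $\mathrm{Tr}:K\to\mathbb F_2$ be the trace. Nondegenerate alternating spaces of the same dimension are isometric, so we may identify $\mathcal E_n/R$ with $K^2$ under the form
$$\big((a,b),(a',b')\big)=\mathrm{Tr}(ab'+a'b).$$
The one-dimensional $K$-subspaces of $K^2$ are totally isotropic, and they partition the nonzero vectors. Their preimages $L_1,\ldots,L_{N/\rho+1}$ in $\mathcal E_n$ are generators, and the sets $L_i\setminus R$ partition $\mathcal E_n\setminus R$. Let $\mathcal A_m$ consist of $R\cup L_1\cup\cdots\cup L_j$ together with any $t$ members of $L_{j+1}\setminus R$.
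\end{construction}

\begin{lemma}\label{lem_upper}
We have $|\mathcal A_m|=m$ and $op(\mathcal A_m)=M$.
\end{lemma}
\begin{proof}
The size is $\rho+j(N-\rho)+t=m$. No odd pair lies inside a single $L_i$. A member of $\mathcal E_n\setminus L_i$ forms an odd pair with exactly $N/2$ members of $L_i$, none of them in $R$. So any two of $L_1,\ldots,L_j$ contribute $(N-\rho)N/2$ odd pairs, and each of the last $t$ members contributes $jN/2$.
\end{proof}

Lemmas~\ref{lem_lower} and~\ref{lem_upper} prove Theorem~\ref{thm_main}.

\begin{proof}[Proof of Corollary~\ref{cor_conj}]
For $n\le2$ we have $|\mathcal E_n|=N$, and there is nothing to prove. For $n\ge3$, formula~\eqref{eq_main} gives $M(N,n)=0$ and $M(m+1,n)-M(m,n)=jN/2$, where $j$ corresponds to $m$. Here $j=1$ for $N\le m<2N-\rho$, and $j\ge2$ for larger $m$. Summing these increments gives both assertions.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_density}]
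The hypotheses give $n\ge3$ and $2\le m\le2^{n-1}$. The density of odd pairs in a family with at least $m$ members is the average of the densities in its $m$-member subfamilies. So the minimum density is attained by a family of size $m$.
\end{proof}

\section{Extremal families and stability}\label{sec_structure}

In the language of finite geometry, a self-dual function restricted to $V\setminus\{0\}$ is a \emph{weighted tight set} of the binary symplectic polar space~\cite{BKLP,BDI}. The two lemmas of this section describe the smallest ones. The examples that occur are standard in that theory, and classifications of this kind are known over larger fields~\cite{DGHS}. We give direct proofs in the form that we need.

\subsection{Proof of Theorem~\ref{thm_extremal}}

\begin{lemma}\label{lem_two}
Let $g:V\to\mathbb Z$ be nonnegative and self-dual, with $\sum g=2N$. Then $g=\one_{U_1}+\one_{U_2}$ for subspaces $U_1$ and $U_2$ of size $N$. Moreover, either both are generators or $U_2=U_1^\perp$.
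\end{lemma}
\begin{proof}
From $g=Fg$ we get $g(0)=2$ and $g\le2$, and $g(x)=2$ exactly when $x$ is orthogonal to the support of $g$. So $W=\{x:g(x)=2\}$ is a subspace, and $g=Fg$ is invariant under translation by $W$. Put $w=|W|$ and $P=\{x:g(x)=1\}$, so that $|P|=2(N-w)$. Let $H$ be the graph on $P$ in which $x$ and $y$ are adjacent when $g(x+y)=0$.

The graph $H$ has no triangle. Indeed, if $x_1,x_2,x_3$ formed one, then expanding the product below and using $Fg=g$ would give
$$0\le\frac1N\sum_{a\in V}g(a)\prod_{i=1}^3\big(1-(-1)^{(x_i,a)}\big)=2-3+0-g(x_1+x_2+x_3)<0.$$

Next we compute the degree of a vertex $x\in P$. The function $y\mapsto g(x+y)$ is the image under $F$ of $a\mapsto(-1)^{(x,a)}g(a)$. Since $F$ is orthogonal, $g^2=g+2\cdot\one_W$ and $x\in W^\perp$, we obtain
$$\sum_{y\in V}g(y)g(x+y)=\sum_{a\in V}g(a)^2(-1)^{(x,a)}=Ng(x)+2w=N+2w.$$
The terms with $y\in W\cup(x+W)$ contribute $4w$ to the left-hand side. Hence exactly $N-2w$ vectors $y$ satisfy $y\in P$ and $x+y\in P$. These vectors and the $w$ vectors of $x+W$ are precisely the vertices not adjacent to $x$, including $x$ itself. So $x$ has degree $N-w=|P|/2$.

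If $P\ne\emptyset$, the neighborhoods of two adjacent vertices are therefore disjoint independent sets that cover $P$. It follows that $H$ is complete bipartite, with parts $P_1$ and $P_2$ of size $N-w$. If $P=\emptyset$, put $P_1=P_2=\emptyset$. In either case the sets $U_i=W\cup P_i$ have size $N$, and $g=\one_{U_1}+\one_{U_2}$.

To see that $U_i$ is a subspace, it suffices to consider $x\in P_i$ and $y\in U_i$. Then $g(x+y)\ne0$, so $x+y\in W\cup P$. If $x+y\in P$, then it is not adjacent to $x$, because $g(y)\ne0$. Hence $x+y\in U_i$.

Finally, self-duality gives $\one_{U_1^\perp}+\one_{U_2^\perp}=\one_{U_1}+\one_{U_2}$. A subspace contained in the union of two subspaces is contained in one of them, so $U_1^\perp=U_1$ or $U_1^\perp=U_2$. In the first case we also have $U_2^\perp=U_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_extremal}]
By~\eqref{eq_QA} and Theorem~\ref{thm_Q}, we have $op(\mathcal A)=sN/2$ if and only if $\one_{\mathcal A}+\one_S$ is self-dual for some eventown family $S\subseteq V$ of size $N-s$.

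Suppose that $\mathcal A$ has the stated form. Condition (1) says that $U_1$ and $U_2$ are generators, and condition (2) says that $U_2=U_1^\perp$. In both cases $\one_{U_1}+\one_{U_2}$ is self-dual, and $U_1\cap U_2$ is orthogonal to $U_1\cup U_2$. So $S=T\cup(U_1\cap U_2)$ is an eventown family with $\one_{\mathcal A}+\one_S=\one_{U_1}+\one_{U_2}$, and $|S|=2N-|\mathcal A|=N-s$, as required.

Conversely, suppose that $g=\one_{\mathcal A}+\one_S$ is self-dual with $S$ as above. We first arrange that $S\subseteq\mathcal E_n$. If this fails, then $n$ is even and $\mathcal E_n=\{e\}^\perp$, where $e=[n]$. The number
$$g(0)-g(e)=Fg(0)-Fg(e)=\frac2N|S\setminus\mathcal E_n|$$
is a positive integer. Let $L\supseteq S$ be a generator. Then $e\notin L$ and $|L\setminus\mathcal E_n|=N/2$, so $S\setminus\mathcal E_n=L\setminus\mathcal E_n$. Consider the generator $L'=(L\cap\mathcal E_n)+\langle e\rangle\subseteq\mathcal E_n$, and put $S'=(S\cap\mathcal E_n)\cup(L'\setminus L)\subseteq L'$. Then $\one_{S'}=\one_S-\one_L+\one_{L'}$, so we may replace $S$ by $S'$.

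Now Lemma~\ref{lem_two} gives $\one_{\mathcal A}+\one_S=\one_{U_1}+\one_{U_2}$, where $U_1,U_2\subseteq\mathcal E_n$ satisfy (1) or (2). Comparing values, we get $\mathcal A\cup S=U_1\cup U_2$ and $\mathcal A\cap S=U_1\cap U_2$. So $T=S\setminus\mathcal A$ has the required properties.
\end{proof}

\begin{example}
Case (2) cannot be omitted. Let $n=5$, so that $N=4$, and take
$$U_1=\{\emptyset,\{1,2\},\{1,3\},\{2,3\}\},\qquad U_2=\{\emptyset,\{4,5\},\{1,2,3,4\},\{1,2,3,5\}\}.$$
The family $U_1\cup U_2$ has $N+3$ members and $6=3N/2$ odd pairs. These pairs form two triangles, so the family is not covered by two eventown families.
\end{example}

\subsection{Proof of Theorem~\ref{thm_stability}}

\begin{lemma}\label{lem_one}
Let $g:V\to\mathbb Z$ be self-dual with $\sum g=N$, and suppose that $\mu=\sum_x\max\{-g(x),0\}$ is less than $N/4$. Then $g$ is the indicator function of a generator.
\end{lemma}
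\begin{proof}
We have $g(0)=1$ and $|g|=|Fg|\le(N+2\mu)/N<3/2$, so $g$ takes values in $\{0,\pm1\}$. Let $L=\{x:g(x)=1\}$, which has size $N+\mu$. For $x,y\in L$,
$$g(x+y)-1=\frac1N\sum_{a\in V}g(a)\big(1-(-1)^{(x,a)}\big)\big(1-(-1)^{(y,a)}\big)\ge-\frac{4\mu}N>-1.$$
Hence $x+y\in L$, and $L$ is a subspace. Its size is a power of $2$ in the interval $[N,5N/4)$, so $\mu=0$ and $g=\one_L$. Self-duality gives $L=L^\perp$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_stability}]
By~\eqref{eq_QA}, $Q(\one_{\mathcal A})=4\,op(\mathcal A)<N^2/4$. Lemma~\ref{lem_round} gives $h:V\to\mathbb Z$ with $r=\|h\|_1<N/2$ such that $g=\one_{\mathcal A}-h$ is self-dual. By~\eqref{eq_h}, $\sum h$ is a multiple of $N$, and so it is zero. Thus $\sum g=N$, and
$$\sum_x\max\{-g(x),0\}\le\sum_x\max\{h(x),0\}=r/2<N/4.$$
Lemma~\ref{lem_one} shows that $g=\one_L$ for a generator $L$. Hence $d=|\mathcal A\setminus L|=|L\setminus\mathcal A|=r/2<N/4$. More than half of the subspace $L$ lies in the subspace $\mathcal E_n$, so $L\subseteq\mathcal E_n$. Finally,~\eqref{eq_h} gives $4\,op(\mathcal A)\ge2d(N-2d)$. Therefore $op(\mathcal A)\ge d(N/2-d)\ge dN/4$.
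\end{proof}

\begin{remark}\label{rem_stability}
Let $n\ge4$ and $0\le d\le N/4$. Take a generator $L\subseteq\mathcal E_n$ and a vector $x\in\mathcal E_n\setminus L$, and let $L'=(L\cap\{x\}^\perp)+\langle x\rangle$. Form $\mathcal A$ from $L$ by replacing $d$ members of $L\setminus L'$ with $d$ members of $L'\setminus L$. Every member of $L\setminus L'$ forms an odd pair with every member of $L'\setminus L$, so $op(\mathcal A)=d(N/2-d)$. Any generator other than $L$ contains at most $N/2+d\le N-d$ members of $\mathcal A$. Hence the bound in Theorem~\ref{thm_stability} is attained for every $d<N/4$. The case $d=N/4$ shows that the conclusion can fail when $op(\mathcal A)=N^2/16$.
\end{remark}

\section{Conclusion}\label{sec_conc}

We have found the minimum odd pair number of an even-sized family of any given size, which settles both the conjecture and the density problem of O'Neill~\cite{ON} on eventown. We have also classified the families attaining the conjectured bound and proved a sharp stability theorem. The following questions remain.
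\begin{itemize}
\item Theorem~\ref{thm_extremal} covers the sizes $N<m\le2N-\rho$. For larger $m$, equation~\eqref{eq_identity} and Theorem~\ref{thm_Q} show that a family $\mathcal A\supseteq R$ attains $M(m,n)$ exactly when $\one_{\mathcal A\setminus R}+j\one_R+\one_T$ is self-dual for some eventown family $T\subseteq V$ of size $N-t$. An explicit list of these families would include a classification of the tight sets of binary symplectic polar spaces, which we do not attempt.
\item Theorem~\ref{thm_round} is sharp at defect $1/2$. What can be said about pairs whose defect is bounded by a larger constant? Is there an analogue over $\mathbb F_\ell$ for odd primes $\ell$?
\item For $n+s$ odd-sized subsets of $[n]$, the minimum odd pair number is $s+2$ when $1\le s\le n-4$~\cite{WZZG}. Our method does not address the exact value for larger $s$.
\end{itemize}

\end{document}
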